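\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Well-posedness of the chemical flood conservation law system with bounded measurable data and zero flow states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded measurable entropy solutions of the chemical flood system in the quarter-plane and prove their uniqueness under a local condition on the data. If the flow functions for different concentrations are comparable, all measurable data satisfy this condition. For a general flow function and an adsorption with positive derivative, it holds for arbitrary saturation and for concentration of bounded variation. The result contains the known uniqueness theorems for piecewise smooth solutions. For S-shaped flow functions monotone in the concentration we also prove existence, continuous dependence and convergence of the vanishing viscosity method. An example shows that uniqueness can fail when the condition is violated at a single point.
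\end{abstract}

\section{Introduction}
This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0,
\end{cases}
\qquad (x,t)\in Q=(0,\infty)^2,
\end{equation}
which models the displacement of oil by water carrying a dissolved chemical. The unknowns are the water saturation $s$ and the concentration $c$. The fractional flow $f$ and the adsorption $a$ are given. We prescribe
\begin{equation}\label{data}
(s,c)(x,0)=(s_0,c_0)(x),\qquad (s,c)(0,t)=(s_b,c_b)(t).
\end{equation}

The Riemann problem for \eqref{sys} was solved in \cite{JW}. Matveenko and Rastegaev \cite{MR} proved uniqueness for \eqref{sys}, \eqref{data} when $f$ is S-shaped and monotone in $c$. Petrova and Rastegaev \cite{PR} replaced these two assumptions by convexity of $f$ near $s=0$. Both theorems concern piecewise $\mathcal C^1$ solutions with locally finitely many shocks and locally bounded $c_x$. Both require that, for some $\delta>0$ and $x^0\in[0,\infty]$,
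\begin{equation}\label{S}
s_b\ge\delta,\qquad s_0\ge\delta\ \text{ on }[0,x^0),\qquad s_0=0\ \text{ on }[x^0,\infty).
\end{equation}
Uniqueness for arbitrary data is named in \cite{MR} as the ultimate goal. The removal of the bound on $c_x$ and the relation to the classical vanishing viscosity method are also left open there.

For rough solutions, the closest results concern related systems. Bressan, Guerra and Shen \cite{BGS} used Hamilton--Jacobi equations to prove uniqueness of the vanishing viscosity limit for triangular systems with viscosity in one equation. The system \eqref{sys} becomes triangular in Lagrange coordinates \cite{PBS}, but this change of variables degenerates at $s=0$ and does not decouple the physical dissipative terms. Guerra and Shen \cite{GS} proved existence, with $s=0$ allowed, for a model without adsorption.

We prove the following.
\begin{itemize}
\item Bounded measurable entropy solutions are unique if the data are \emph{regular} in the sense of Sect.~\ref{sec:data} (Theorem~\ref{thm:uniq}). All data satisfying \eqref{S} are regular, so the theorems of \cite{MR,PR} are special cases. If $f(s,c)\le Cf(s,c')$, as in the usual polymer models, then \emph{all} measurable data are regular.
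\item Under the assumptions of \cite{MR} on $f$ and $a$, an entropy solution exists for all measurable data. For regular data it depends continuously on the data. If in addition $c_0$ is continuous at almost every point where $s_0=0$, it is the strong limit of the solutions of the full dissipative system (Theorem~\ref{thm:exist}).
\item Under the same assumptions on $f$ and $a$, uniqueness for arbitrary measurable data is false (Theorem~\ref{thm:example}).
\end{itemize}

We never invert the Lagrange transformation. Instead we compare the times at which two solutions reach a given point of the Lagrange plane. Shifts along the characteristics of the concentration equation show that the delay grows at a bounded rate in $x$, even near zero flow states. A blow-up argument then shows that it does not grow at all. Several tools come from the theory of viscosity solutions \cite{CL}. Measurable Hamiltonians and the multiplication of a time function by $\theta<1$ are found in the work of Ishii \cite{I85,I87}, one-sided shifts across a discontinuity in \cite{DE}, and blow-up proofs of comparison in \cite{CH,LS}.

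The paper is organized as follows. Sect.~\ref{sec:restr} states the assumptions and Sect.~\ref{sec:adm} defines entropy solutions. Sect.~\ref{sec:lagr} determines the concentration in Lagrange coordinates, and Sect.~\ref{sec:time} estimates arrival times. The three theorems are proved in Sect.~\ref{sec:uniq}--\ref{sec:example}. Sect.~\ref{sec:disc} lists what remains open.

\section{Restrictions on problem parameters}\label{sec:restr}

\subsection{Restrictions on the initial-boundary data}\label{sec:data}
The data \eqref{data} form a measurable function $(s,c)\colon\partial Q\to[0,1]^2$. We orient $\partial Q$ down the $t$ axis and then along the $x$ axis. The words ``just before $P$'' and ``just after $P$'' mean: on some arc ending, respectively starting, at $P$, up to a null set. The data are \emph{regular} if every $P\in\partial Q$ has at least one of the following properties:
\begin{itemize}
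\item[(R1)] $s$ is bounded below by a positive constant just before $P$;
\item[(R2)] $s=0$ just after $P$;
\item[(R3)] just after $P$ the values of $c$ lie in a closed interval $I$ such that, for some $C$, we have $f(\sigma,k)\le Cf(\sigma,k')$ for all $\sigma\in[0,1]$ and $k,k'\in I$;
\item[(R4)] $\log a'(c)$ has bounded variation just after $P$.
\end{itemize}
In particular, the data are regular in each of these cases.
\begin{itemize}
\item The data are arbitrary and (R3) holds with $I=[0,1]$. This is so if $f_{ss}(0,c)>0$ for all $c$. It is also so if the chemical acts only through the viscosity ratio $\mu(c)>0$, that is, $f=\lambda_w(s)/(\lambda_w(s)+\mu(c)\lambda_o(s))$.
\item $s_0,s_b$ are arbitrary, $c_0,c_b\in BV_{loc}[0,\infty)$ and $a'(1)>0$. For piecewise constant $c_0,c_b$ the last condition is not needed.
\item $c_0,c_b$ are arbitrary and \eqref{S} holds.
\end{itemize}

\subsection{Restrictions on the flow function}
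We always assume:
\begin{itemize}
\item[(F1)] $f\in\mathcal C^2([0,1]^2)$, $f(0,c)=0$, $f(1,c)=1$;
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s(0,c)=f_s(1,c)=0$;
\item[(F3)] there is $s_*\in(0,1)$ such that every $f(\cdot,c)$ is convex on $[0,s_*]$.
\end{itemize}
This includes the flow functions of \cite{MR,PR}. The next condition is assumed only where stated:
\begin{itemize}
\item[(F4)] $f_c\le0$ everywhere or $f_c\ge0$ everywhere.
\end{itemize}
We extend $f$ by $0$ for $s<0$ and by $1$ for $s>1$, and put
\[
M=\max f_s,\qquad C_0=1/\min_c f(s_*,c),\qquad f_b=f(s_b,c_b).
\]

\subsection{Restrictions on the adsorption function}
As in \cite{MR,PR}, we always assume:
\begin{itemize}
\item[(A)] $a\in\mathcal C^2([0,1])$, $a(0)=0$, and $a'>0>a''$ on $(0,1)$.
\end{itemize}

\section{Admissible solutions}\label{sec:adm}

\subsection{Travelling waves}
Fix $\nu>0$ and a positive Lipschitz function $A(s,c)$. Following \cite{BEPR,MR,PR}, we call a shock with left state $(s^-,c^-)$, right state $(s^+,c^+)$ and speed $v$ \emph{admissible} if its states are joined by a travelling wave of
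\begin{equation}\label{visc}
\begin{cases}
s_t+f_x=\eps(As_x)_x,\\
(cs+a(c))_t+(cf)_x=\eps(cAs_x)_x+\nu\eps c_{xx}.
\end{cases}
\end{equation}
With $\xi=(x-vt)/\eps$, $f^\pm=f(s^\pm,c^\pm)$ and $j=f^\pm-vs^\pm$, the wave solves
\begin{equation}\label{tw}
As_\xi=f(s,c)-vs-j,\qquad \nu c_\xi=j(c-c^-)-v\big(a(c)-a(c^-)\big).
\end{equation}
If $c^+=c^-$, then $c$ is constant and $v>0$ by (F2). Otherwise
\begin{equation}\label{RH}
j=vd,\qquad f^\pm=v(s^\pm+d),\qquad d=\frac{a(c^-)-a(c^+)}{c^--c^+}>0.
\end{equation}
Again $v>0$, since $v=0$ would make $c$ constant, and concavity of $a$ gives $c^->c^+$.

\begin{lemma}[{\cite[Lemma 2]{PR}}]\label{lem:tw}
If two admissible shocks with the same $c^-\ne c^+$ satisfy $v_1<v_2$ and $s_1^->s_2^-$, then $s_1^+\ge s_2^+$.
\end{lemma}
\begin{proof}
In the variable $\eta=v_i\xi$ the two profiles of $c$ coincide after a translation, and $A\,ds_i/d\eta=f/v_i-s_i-d$. Since $f/v_1\ge f/v_2$, the inequality $s_1\ge s_2$ persists as $\eta$ grows.
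\end{proof}

\subsection{Entropy solutions}
Let $I\subset[0,1]$ be a closed interval, and let $D^\pm u$ denote the super- and subdifferential of a Lipschitz function $u(x,t)$. We say that $u$ satisfies $(V_I)$ at a point if, at that point,
\[
q\le\max_{k\in I}f(\sigma,k)\ \text{ for }(-\sigma,q)\in D^+u,\qquad
q\ge\min_{k\in I}f(\sigma,k)\ \text{ for }(-\sigma,q)\in D^-u.
\]
Given $c$, let $I(x,t)$ be the closed interval between the essential lower and upper limits of $c(x,\tau)$ as $\tau\to t$.

\begin{definition}\label{def}
A measurable map $(s,c)\colon Q\to[0,1]^2$ is an \emph{entropy solution} of \eqref{sys}, \eqref{data} if the following conditions hold.
\begin{itemize}
\item[(E1)] There is a Lipschitz \emph{potential} $\varphi$ on $\overline Q$ with $\varphi_x=-s$, $\varphi_t=f(s,c)$ and
\[
\varphi(x,0)=\varphi_0(x):=-\int_0^xs_0,\qquad \varphi(0,t)=\varphi_b(t):=\int_0^tf_b.
\]
\item[(E2)] For every $k\in[0,1]$ and every Lipschitz $\omega\ge0$ with compact support in $\overline Q$,
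\begin{multline*}
\iint_Q\big(s|c-k|+|a(c)-a(k)|\big)\omega_t+f|c-k|\,\omega_x\,dx\,dt\\
+\int_0^\infty\big(s_0|c_0-k|+|a(c_0)-a(k)|\big)\omega(x,0)\,dx+\int_0^\infty f_b|c_b-k|\,\omega(0,t)\,dt\ge0.
\end{multline*}
\item[(E3)] For a.e.\ $x>0$ and all $t>0$, $\varphi$ satisfies $(V_{I(x,t)})$ at $(x,t)$.
\end{itemize}
If (F4) fails, we also require:
\begin{itemize}
\item[(E4)] For a.e.\ $x>0$ and all $t>0$, either $c$ has an approximate limit at $(x,t)$, or $(s,c)(x+r\,\cdot,t+r\,\cdot)$ tends in $L^1_{loc}$ to an admissible shock as $r\downarrow0$.
\end{itemize}
\end{definition}

Condition (E1) and condition (E2) with $k=0,1$ give the weak form of \eqref{sys}, \eqref{data}. Condition (E3) generalizes Oleinik's condition. A condition like (E4) is unavoidable without (F4), because the set of admissible shocks can then depend on $\nu$ \cite{BEPR}.

By a \emph{piecewise smooth solution} we mean a classical solution outside a locally finite family of $\mathcal C^1$ curves in $Q$ with a locally finite set of end points and intersections. It must have one-sided limits at the other points of the curves, its jumps there must be admissible, and it must attain the data almost everywhere on $\partial Q$. This is the class of \cite{MR,PR} without the bound on $c_x$.

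\begin{proposition}\label{prop:pws}
Every piecewise smooth solution is an entropy solution.
\end{proposition}
\begin{proof}
The Rankine--Hugoniot condition gives (E1), and (E4) is clear. The entropy in (E2) is conserved where the solution is continuous. On a shock its production is the jump of $j|c-k|-v|a(c)-a(k)|$. This jump is zero unless $c^+<k<c^-$. In that case it equals $2v\big(a(c^+)+d(k-c^+)-a(k)\big)<0$. Isolated points do not contribute, so (E2) holds.

At points of continuity $\varphi$ is differentiable and (E3) holds. On a shock $D^+\varphi$ consists of the vectors $(-\sigma,v\sigma+j)$ with $s^-\le\sigma\le s^+$, and $I(x,t)=[c^+,c^-]$. For $\sigma=s^\pm$ take $k=c^\pm$. Any other $\sigma$ is crossed by the travelling wave with $s_\xi\ge0$, so \eqref{tw} gives $v\sigma+j\le f(\sigma,k)$ for some $k\in[c^+,c^-]$. The case of $D^-\varphi$ is symmetric.
\end{proof}

\subsection{Viscosity inequalities}
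We use the standard local comparison principle \cite{CL}. Let $g(\sigma,x,u)$ be Lipschitz with $0\le g_\sigma\le M$. Let $u$ and $w$ be a Lipschitz viscosity subsolution and supersolution of $u_t=g(-u_x,x,u)$ near the triangle with vertex $(x,t)$ and base $[x-Mh,x]\times\{t-h\}$. If $u\le w$ on the base, then $u\le w$ at the vertex.

\begin{lemma}\label{lem:limit}
Let Lipschitz functions $u_n$ satisfy (E3) with concentrations $c_n$ in an open rectangle, and let $u_n$ converge uniformly to a Lipschitz function $u$. If $e_n(x)=\esssup_t\dist(c_n(x,t),I)$ tends to $0$ in measure, then $u$ satisfies $(V_I)$ at every point. In particular, the potential of an entropy solution satisfies $(V_I)$ throughout any open set where $c\in I$ a.e.
\end{lemma}
\begin{proof}
The inverse of $f$ with respect to $s$ is continuous on $[0,1]^2$. Hence there is a bounded modulus of continuity $\varpi$ with
\[
f(\sigma-\varpi(|k-k'|),k)\le f(\sigma,k')\le f(\sigma+\varpi(|k-k'|),k).
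\]
Let $\phi\in\mathcal C^1$ and let $u-\phi$ have a strict local maximum at $(x_0,t_0)$. For small $h$ put $m_n(x)=\max_{|t-t_0|\le h}(u_n-\phi)(x,t)$. Choose $h'\in(0,h)$ so that this maximum is interior for $|x-x_0|\le h'$ and large $n$.

The difference $m_n(x_0)-m_n(x_0-h')$ has a positive limit. So for large $n$ there is a non-exceptional $x\in(x_0-h',x_0)$ with $m_n'(x)>\varpi(e_n(x))$. At the corresponding maximum point $(\phi_x+m_n',\phi_t)\in D^+u_n$. Thus for some $k$ within $e_n(x)$ of $I$,
\[
\phi_t\le f(-\phi_x-m_n',k)\le\max_{k'\in I}f(-\phi_x,k').
\]
Let $h\to0$. Minima are treated in the same way.
\end{proof}

\section{Lagrange coordinates}\label{sec:lagr}

\subsection{The concentration equation}
We order the plane of points $X=(x,\psi)$ componentwise. Put
\[
D=\{x>0,\ \psi>\varphi_0(x)\},\qquad \Gamma=\partial D.
\]
If $X\in D$ and $X'\ge X$, then $X'\in D$. A curve is \emph{descending} if $x$ does not decrease and $\psi$ does not increase along it. We orient $\Gamma$ so that it is descending. The data define a function $\hat c$ almost everywhere on $\Gamma$ by $\hat c(x,\varphi_0(x))=c_0(x)$ and $\hat c(0,\varphi_b(t))=c_b(t)$, with $\hat c=0$ above $\sup\varphi_b$.

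We solve $\zeta_x+a(\zeta)_\psi=0$ in $D$ with the data $\hat c$ by a version of Lax's formula \cite{Lax}. For $H=(h_1,h_2)$ put
\[
\ell_k(H)=kh_2-a(k)h_1,\qquad L(H)=\min_{0\le k\le1}\ell_k(H).
\]
The function $L$ is Lipschitz and superadditive. Outside the quadrant $\{H\le0\}$ the minimizer $\kappa(H)$ is unique and continuous, so $dL=\ell_{\kappa(H)}$ there. Note that $\kappa(1,a'(k))=k$.

Define $Z_0$ on $\Gamma$ by $dZ_0=\hat c\,d\psi-a(\hat c)\,dx$ and $Z_0(0,0)=0$. For $X\in D$ and $P\in\Gamma$ put $\Phi_X(P)=Z_0(P)+L(X-P)$. Along $\Gamma$,
\begin{equation}\label{dPhi}
d\Phi_X=(\kappa-\hat c)\,|d\psi|+\big(a(\kappa)-a(\hat c)\big)\,dx,\qquad\kappa=\kappa(X-P).
\end{equation}
Here $\kappa$ does not increase along $\Gamma$. It equals $1$ before the compact arc $\{P\le X\}$ and $0$ after it. Hence $\Phi_X$ attains its maximum $Z(X)$, and $Z$ is Lipschitz. Define
\[
K(X)=\{\kappa(X-P):\ \Phi_X(P)=Z(X)\},\qquad \zeta(X)=\max K(X).
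\]
At the points $(x,\varphi_0(x))$ we put $K=\{c_0(x)\}$ and $\zeta=c_0(x)$. These objects depend only on the data.

\begin{lemma}\label{lem:zeta}
Let $X\in D$.
\begin{itemize}
\item[(a)] If $k\in K(X)$, the ray $X-r(1,a'(k))$, $r>0$, first meets $\Gamma$ at a maximum point $P$ of $\Phi_X$, and $K=\{k\}$ on the open segment $(P,X)$. We call this segment a \emph{characteristic} with \emph{foot} $P$. Characteristics do not cross in $D$. If $\hat c\le k'$ just after $P$, then $k\le k'$. If $\hat c\ge k'$ just before $P$, then $k\ge k'$.
\item[(b)] If $X_n\to X$ and $K(X_n)\ni k_n\to k$, then $k\in K(X)$. If also $(X_n-X)/r_n\to H$ with $r_n\downarrow0$, then $k$ maximizes $\ell_k(H)$ over $K(X)$.
\item[(c)] Outside a countable set $K$ has at most two elements. On a descending curve $K$ is a singleton except at countably many points.
\item[(d)] $|\zeta-k|_x+|a(\zeta)-a(k)|_\psi\le0$ in $\mathcal D'(D)$ for all $k\in[0,1]$.
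\item[(e)] Let $P_0$ be a Lebesgue point of $\hat c$, let $D\ni X_n\to P_0$ and $k_n\in K(X_n)$. If $|X_n-P_0|=O(\dist(X_n,\Gamma))$, or if $\hat c$ is constant near $P_0$, then $k_n\to\hat c(P_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $0<k<1$, the point $P$ is the only one with $\kappa=k$. For $k=1$ it is the last such point and for $k=0$ the first. By \eqref{dPhi} it is a maximum point in all cases, and the bounds on $k$ hold. Let $Y\in(P,X)$ and let $P'$ maximize $\Phi_Y$. Then
\[
Z(X)=\Phi_Y(P)+L(X-Y)\le\Phi_Y(P')+L(X-Y)\le\Phi_X(P')\le Z(X).
\]
Equality in the superadditivity of $L$ forces $\kappa(Y-P')=\kappa(X-Y)=k$. So $K(Y)=\{k\}$, which also excludes crossings.

(b) The feet $P_n$ are bounded, and their limit points maximize $\Phi_X$. Hence $k\in K(X)$. If $k'\in K(X)$ has foot $P'$, then
\[
L(X_n-P')-L(X-P')\le Z(X_n)-Z(X)\le L(X_n-P_n)-L(X-P_n).
\]
Dividing by $r_n$ we obtain $\ell_{k'}(H)\le\ell_k(H)$. We also see that $dZ=\ell_\zeta$ wherever $K$ is a singleton.

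(c) For $H\ne0$ the function $k\mapsto\ell_k(H)$ takes no value three times. By (b), the points where $K$ has three elements at mutual distances at least $1/n$ cannot accumulate in $D$. If $h_1h_2\le0$, the function is strictly monotone, and the same argument applies to pairs of elements.

(d) Near any point of $D$ the characteristics cross a fixed vertical segment $\Sigma\subset D$ on their left. By (a), $Z(X)=\max_{Y\in\Sigma}(Z(Y)+L(X-Y))$ there. This is the classical formula \cite{Lax}, for which $\zeta=Z_\psi$ is the entropy solution.

(e) Put $c_*=\hat c(P_0)$ and suppose $k_n\to k>k'>c_*$. Let $P_n'\in\Gamma$ satisfy $\kappa(X_n-P_n')=k'$. Since $a'(k')>0$ and $\Gamma$ is descending, $|P_n'-P_0|=O(|X_n-P_0|)$. Consider the arc from the foot $P_n$ to $P_n'$, of length $l_n$. On it $\kappa\ge k'$. It is seen from $X_n$ under an angle bounded below, so $\dist(X_n,\Gamma)=O(l_n)$.

If $l_n\to0$, the mean of $|\hat c-c_*|$ over the arc tends to zero under either hypothesis. Otherwise a subsequence of the arcs tends to a nondegenerate arc ending at $P_0$, on which $\kappa\to1>c_*$ pointwise. In both cases \eqref{dPhi} gives $\Phi_{X_n}(P_n')>\Phi_{X_n}(P_n)$ for large $n$, a contradiction. If $k<k'<c_*$, use the arc from $P_n'$ to $P_n$, whose length tends to zero.
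\end{proof}

\subsection{Splitting of the equations}
Let $\varphi$ be Lipschitz on $\overline Q$, with $\varphi_x\le0\le\varphi_t$ and boundary values $\varphi_0,\varphi_b$. The Lagrange map $X(x,t)=(x,\varphi(x,t))$ takes $\overline Q$ into $\overline D$. It need not be injective.

\begin{lemma}\label{lem:fine}
Let $c=\zeta\circ X$. For a.e.\ $x_0$ and all $t_0>0$, the set $K(X(x_0,t_0))$ has at most two elements and its convex hull $I$ equals $I(x_0,t_0)$. Moreover, for every $R$,
\[
e_r(x)=\sup\{\dist(k,I):\ k\in K(X(x_0+rx,t_0+rt)),\ |t|\le R\}
\]
tends to zero in measure on $(-R,R)$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
The number of elements is given by Lemma~\ref{lem:zeta}(c). The curves $X(\cdot,t)$ are descending, so $K\circ X$ is a singleton almost everywhere. Thus for a.e.\ $x_0$ the function $\varphi(x_0,\cdot)$ has no interval of constancy at a level where $K$ has two elements. Now $I=I(x_0,t_0)$ follows from parts (b) and (e) of that lemma, applied in the vertical direction.

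If $X(x_0,t_0)\in D$, then $e_r\to0$ uniformly by (b). For points of $\Gamma$ put
\[
w_n(x)=\sup\{|k-c_0(x)|:\ k\in K(x,\varphi_0(x)+h),\ 0\le h\le1/n\}.
\]
By (e), $w_n\to0$ a.e. It suffices to take for $x_0$ a common Lebesgue point of $c_0$ and all $w_n$ at which $w_n(x_0)\to0$.
\end{proof}

\begin{proposition}\label{prop:split}
Conditions (E1) and (E2) imply $c=\zeta\circ X$ a.e.\ in $Q$.
\end{proposition}
\begin{proof}
We double the variables as in \cite{Kr}. Let $\rho_\delta\ge0$ be a mollifier supported in $[\delta,2\delta]^2$, obtained by scaling, and put
\[
\mathcal E_k(X)=\int|\zeta(Y)-k|\,\rho_\delta(Y-X)\,dY,\qquad
\mathcal A_k(X)=\int|a(\zeta(Y))-a(k)|\,\rho_\delta(Y-X)\,dY.
\]
These functions are smooth near $\overline D$, and $\partial_x\mathcal E_k+\partial_\psi\mathcal A_k\le0$ there by Lemma~\ref{lem:zeta}(d). Apply (E2) with $k=\zeta(Y)$ and the test function $\omega\,\rho_\delta(Y-X(x,t))$, and integrate in $Y$. The terms containing derivatives of $\rho_\delta$ add up to
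\begin{equation}\label{cancel}
\omega\big[(s\,\partial_\psi\mathcal E_k+\partial_\psi\mathcal A_k)f+f(\partial_x\mathcal E_k-s\,\partial_\psi\mathcal E_k)\big]_{k=c}
=\omega f\big[\partial_x\mathcal E_k+\partial_\psi\mathcal A_k\big]_{k=c}\le0.
\end{equation}
If $\omega_x\le0$ and $\omega_t\le0$, it follows that
\[
\iint_Q\mathcal A_c(X)|\omega_t|\le\int_0^\infty(s_0\mathcal E_{c_0}+\mathcal A_{c_0})(X)\,\omega\Big|_{t=0}dx+\int_0^\infty f_b\,\mathcal E_{c_b}(X)\,\omega\Big|_{x=0}dt.
\]
As $\delta\to0$, the right-hand side tends to zero by Lemma~\ref{lem:zeta}(e). By parts (b), (c) and (e), for every $t$ and a.e.\ $x$ we have $\mathcal A_k(X)\to|a(\zeta(X))-a(k)|$ uniformly in $k$. Hence $a(c)=a(\zeta\circ X)$ a.e.
\end{proof}

\section{Arrival times in Lagrange coordinates}\label{sec:time}

\subsection{Straight segments}
The \emph{arrival time} of an entropy solution is
\[
T(x,\psi)=\inf\{t\ge0:\ \varphi(\max(x,0),t)\ge\psi\}\in[0,\infty],\qquad(x,\psi)\in\mathbb R^2.
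\]
It is lower semicontinuous and nondecreasing in both variables. Outside $D$ it equals $T_b(\psi)=\inf\{t\ge0:\varphi_b(t)\ge\psi\}$, which depends only on the data.

\begin{lemma}\label{lem:segment}
Let $Y=(y,\eta)$ with $y\ge0$, and let $Y'=Y+(\alpha,-\beta)$ with $\alpha>0$, $\beta\ge0$. Suppose that $c(x,t)\in I$ for a.e.\ $(x,t)$ such that $X(x,t)$ lies below the segment $[Y,Y']$ and sufficiently close to it. If $\tau\ge0$ and
\[
\sigma\alpha-\beta\le\tau f(\sigma,k)\qquad\text{for all }\sigma\in[0,s_*],\ k\in I,
\]
then $T(Y')\le T(Y)+\tau+C_0\alpha$.
\end{lemma}
\begin{proof}
Assume $T(Y)<\infty$. With $\tau'=\tau+C_0\alpha$ in place of $\tau$, the assumed inequality holds for all $\sigma\in[0,1]$. In the strip $y<x<y+\alpha$ consider $w=\varphi-\eta+\beta(x-y)/\alpha$. For small $\delta$,
\[
\alpha w_x+\tau'w_t=\beta-s\alpha+\tau'f(s,c)\ge0\quad\text{a.e.\ on }\{-\delta<w<0\}.
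\]
So the truncation of $w$ to $[-\delta,0]$ does not decrease in the direction $(\alpha,\tau')$. It vanishes at $(y,T(Y))$, hence also at $(y+\alpha,T(Y)+\tau')$.
\end{proof}

Taking $I=[0,1]$, we obtain for every $\gamma>0$ a constant $C_\gamma$ such that
\begin{equation}\label{crude}
T\big(Y+\alpha(1,-\gamma)\big)\le T(Y)+C_\gamma\alpha\qquad(\alpha\ge0,\ y\ge0).
\end{equation}
The only property of the equation used in \eqref{crude} is $\varphi_t\ge\min_kf(-\varphi_x,k)$ a.e.

\subsection{Backward curves}
\begin{lemma}\label{lem:curve}
Let $\varphi$ be the potential of an entropy solution and let $X(\bar x,\bar t)\in D$. There is a descending Lipschitz curve $X(t)=(x(t),\psi(t))$, $t_0\le t\le\bar t$, with $\psi(t)=\varphi(x(t),t)$ and $x(\bar t)=\bar x$, such that $X(t_0)\in\Gamma$, $X(t)\in D$ for $t>t_0$, and for a.e.\ $t$
\begin{equation}\label{calib}
0\le\dot x\le M,\qquad\sigma\dot x+\dot\psi\le f\big(\sigma,\zeta(X(t))\big)\quad\text{for all }\sigma\in[0,s_*].
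\end{equation}
\end{lemma}
\begin{proof}
Let $(x,t)$ be at distance more than $3Mh$ from $\partial Q$. Let $I$ be the convex hull of the essential range of $c$ in its $3Mh$-neighbourhood. By (F3) the function
\[
F(\sigma)=\max_{k\in I}f(\min(\sigma,s_*),k)+M\max(\sigma-s_*,0)
\]
is convex, with slopes in $[0,M]$. By Lemma~\ref{lem:limit}, $\varphi$ is a subsolution of $u_t=F(-u_x)$ in that neighbourhood. Comparison with the Hopf--Lax solution gives $v\in[0,M]$ with $\varphi(x,t)\le\varphi(x-vh,t-h)-hF^*(v)$, where $F^*$ is the Legendre transform. Thus
\[
\sigma vh+\varphi(x,t)-\varphi(x-vh,t-h)\le h\max_{k\in I}f(\sigma,k),\qquad0\le\sigma\le s_*.
\]

Iterate this step from $(\bar x,\bar t)$ and let $h\to0$. A subsequence of the polygons converges to a Lipschitz curve reaching $\partial Q$. Its image is descending (take $\sigma=0$). Let $t_0$ be the last time at which the image is on $\Gamma$. If $t>t_0$ is a point of differentiability and $K(X(t))$ is a singleton, then \eqref{calib} follows from Proposition~\ref{prop:split} and Lemma~\ref{lem:zeta}(b). The remaining points of the image form a countable set, and $\dot X=0$ a.e.\ on its preimage.
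\end{proof}

\subsection{Comparison along a backward curve}
The next proposition is the main estimate. It is the only place where regularity of the data is used.

\begin{proposition}\label{prop:main}
Let the data be regular. Let $X(t)$ be the curve of Lemma~\ref{lem:curve} for one entropy solution, and let $T$ be the arrival time of another one with the same data. Then $T(X(t))-t-C_0x(t)$ does not increase on $[t_0,\bar t\,]$.
\end{proposition}
\begin{proof}
Put $k(t)=\zeta(X(t))$. By Lemma~\ref{lem:zeta}(b), for $t_0<t<\bar t$ the limit $k(t+)$ exists and belongs to $K(X(t))$. Monotonicity of vector functions is meant componentwise.

\underline{Step 1. Shifted curves.} Let $[t_1,t_2]\subset(t_0,\bar t\,]$ and
\[
Y(t)=X(t)-r(t)\big(1,a'(k(t))\big),\qquad\inf r>0.
\]
Suppose that $Y(t+)\in D$ for $t_1\le t<t_2$. Suppose also that, for some $\lambda\in[0,1]$ and $\epsilon>0$,
\begin{equation}\label{shift}
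Y(t)-\lambda X(t)+(\epsilon t,0)\quad\text{does not increase.}
\end{equation}
We claim that $g(t)=T(Y(t))-t-C_0x(t)$ does not increase on $[t_1,t_2]$.

Since $Y(t)\le Y(t-)$, the function $g$ is lower semicontinuous from the left. It is therefore enough to prove $g(t+h)\le g(t)$ for fixed $t$ and small $h>0$. The point $Y(t+)$ lies on a characteristic through $X(t)$, so $K(Y(t+))=\{k(t+)\}$. Choose an interval $I$, a neighbourhood of $k(t+)$ in $[0,1]$, such that $|f(\sigma,k)-f(\sigma,k')|\le\epsilon\sigma$ for $k,k'\in I$. Then $\zeta\in I$ near $Y(t+)$, and $k(\cdot)\in I$ on $(t,t+h)$.

Let $\Delta x$ and $\Delta\psi$ be the increments of $X$ over $[t,t+h]$. By \eqref{shift},
\[
Y(t+h)\le Y(t+)+(\alpha,-\beta),\qquad\alpha=\lambda\Delta x-\epsilon h,\quad\beta=-\lambda\Delta\psi\ge0.
\]
By \eqref{calib}, for $\sigma\in[0,s_*]$ and $k\in I$,
\[
\sigma\alpha-\beta\le\lambda h\big(f(\sigma,k)+\epsilon\sigma\big)-\epsilon h\sigma\le hf(\sigma,k).
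\]
Lemma~\ref{lem:segment}, or monotonicity of $T$ if $\alpha\le0$, gives $T(Y(t+h))\le T(Y(t))+h+C_0\Delta x$. The claim follows.

\underline{Step 2. Interior points.} Fix $t_*\in(t_0,\bar t\,]$ and a small $\eta>0$. For $t$ sufficiently close to $t_*$, the characteristic through $X(t)$ with value $k(t)$ contains a point $R(t)\in D$ with abscissa $x(t_*)-\eta-(t-t_*)$. Characteristics have nonnegative slopes and do not cross, and $X(t)$ is descending. Hence the ordinate of $R(t)$ does not increase.

The curve $Y=(1-\epsilon)X+\epsilon R\le X$ thus satisfies \eqref{shift} with $\lambda=1-\epsilon$. For $t_1<t_2$ near $t_*$, Step 1 gives
\[
T(Y(t_2))\le T(X(t_1))+t_2-t_1+C_0\big(x(t_2)-x(t_1)\big).
\]
Let $\epsilon\to0$ and use lower semicontinuity. This proves the proposition on $(t_0,\bar t\,]$.

\underline{Step 3. The initial point.} Write $X_0=X(t_0)=(x_0,\psi_0)$. It remains to show that
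\begin{equation}\label{start}
\limsup_{t\downarrow t_0}T(X(t))\le T(X_0).
\end{equation}
For $t>t_0$ we have $x(t)>x_0$, because $X(t)\in D$. Then $\psi(t)<\psi_0$ by \eqref{calib}, because $\max_kf(\sigma,k)=o(\sigma)$. If a point of $D$ is close to $X_0$ and has $\psi<\psi_0$, its feet lie strictly after $X_0$ and close to it.

Consider the point $P=(x_0,T_b(\psi_0))\in\partial Q$. Arcs starting at $P$ are mapped onto nondegenerate arcs of $\Gamma$ starting at $X_0$. We go through the four possibilities at $P$.

(R1). The potential defining $T$ exceeds $\psi_0$ at $(x_0,T(X_0)+h)$ for every $h>0$. For $x_0=0$ this is immediate. For $x_0>0$ apply \eqref{crude} at the points of $\Gamma$ just before $X_0$. Continuity of the potential gives \eqref{start}.

(R2). This case cannot occur. If $\psi_0>0$, it contradicts the definition of $T_b$. Otherwise $\Gamma$ is horizontal just after $X_0$, which contradicts $\psi(t)<\psi_0$.

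(R3). By Lemma~\ref{lem:zeta}(a), $\zeta\in I$ at the points of $D$ near $X_0$ with $\psi<\psi_0$. Integrating \eqref{calib}, we see that Lemma~\ref{lem:segment} applies to $[X_0,X(t)]$ with $\tau=C(t-t_0)$. This gives \eqref{start}.

(R4). Since characteristics do not cross, the foot $P(t)$ corresponding to $k(t)$ moves monotonically along $\Gamma$. We have $\hat c(P(t)-)\le k(t)\le\hat c(P(t)+)$, and $k(t)=\kappa(X(t)-P(t))$ is monotone while the foot is at rest. So for $t_2$ close to $t_0$ the function $\log a'(k(t))$ has bounded variation on $(t_0,t_2]$. Let $V(t)$ be its variation on $(t_0,t]$, and define $Y$ as in Step 1 with
\[
r(t)=\delta e^{V(t)+t}.
\]
Both components of $X-Y$ are bounded below by a positive constant, and both grow at a rate of at least some $\epsilon>0$. In particular \eqref{shift} holds with $\lambda=1$, and $Y(t)\le X_0$ for $t$ close to $t_0$.

For small $\delta$ we have $Y(t_2)\in D$. Put $t_1=\sup\{t<t_2:Y(t+)\notin D\}$. Then $t_0<t_1<t_2$ and $Y(t_1+)\in\Gamma$, so $T(Y(t_1+))\le T_b(\psi_0)=T(X_0)$. For $t>t_1$ we have $Y(t)\le Y(t_1+)+(t-t_1)(M,-\epsilon)$, and \eqref{crude} gives $\limsup_{t\downarrow t_1}T(Y(t))\le T(X_0)$. Step 1 now yields
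\[
T(Y(t_2))\le T(X_0)+t_2-t_0+C_0(x(t_2)-x_0).
\]
Letting $\delta\to0$ and then $t_2\to t_0$, we obtain \eqref{start}.
\end{proof}

\section{The uniqueness theorem}\label{sec:uniq}

\begin{theorem}\label{thm:uniq}
Assume (F1)--(F3) and (A). For regular data, problem \eqref{sys}, \eqref{data} has at most one entropy solution.
\end{theorem}
\begin{proof}
Let $\varphi^1,\varphi^2$ be the potentials of two solutions, and let $T$ be the arrival time of the first. Fix $\theta\in(0,1)$ and put
\[
W(x,t)=\theta\,T\big(x,\varphi^2(x,t)\big)-t,\qquad m(x)=\sup_{t\ge0}W(x,t)\ge0.
\]
Wherever $m$ is finite,
\begin{equation}\label{order}
\varphi^1\big(x,(t+m(x))/\theta\big)\ge\varphi^2(x,t).
\end{equation}
We show that $m=0$. Letting $\theta\to1$ and exchanging the solutions then gives $\varphi^1=\varphi^2$. The saturations coincide by (E1) and the concentrations by Proposition~\ref{prop:split}.

\underline{Step 1. A one-sided bound.} If $(x,\varphi^2(x,t))\in\Gamma$, then $T\le t$ there, so $W\le-(1-\theta)t$. Along a backward curve of the second solution, Proposition~\ref{prop:main} gives
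\begin{equation}\label{Wcurve}
W(\bar x,\bar t)\le W(x(t),t)-(1-\theta)(\bar t-t)+C_0(\bar x-x(t)).
\end{equation}
Following the curve back to $\Gamma$, we find that everywhere
\begin{equation}\label{Wbound}
W(x,t)\le C_0\min(x,Mt)-(1-\theta)t.
\end{equation}
Thus $m$ is finite and $m(0)=0$. Following the curve back to a given abscissa, or to $\Gamma$ if that comes first, we find that $m(x)-C_0x$ does not increase. Hence $m(x)\le\int_0^xm'$.

Suppose $m\not\equiv0$. Then there is $x_0>0$ with $\mu=m'(x_0)>0$ that is not exceptional for either solution in Lemma~\ref{lem:fine} or in Definition~\ref{def}. Clearly $m(x_0)>0$. By \eqref{Wbound}, some maximizing sequence $\bar t_n$ for $W(x_0,\cdot)$ converges to a limit $t_2\in(0,\infty)$. With $t_1=(t_2+m(x_0))/\theta$, continuity gives
\[
\varphi^1(x_0,t_1)=\varphi^2(x_0,t_2)=:\psi_0.
\]

\underline{Step 2. The flow at the extremal point is not zero.} For small $r>0$ and large $n$, the value $W(x_0,\bar t_n)$ exceeds both $C_0r$ and $m(x_0-r)$. By \eqref{Wcurve}, the backward curve from $(x_0,\bar t_n)$ reaches the abscissa $x_0-r$, and does so within the time $C_0r/(1-\theta)$. Integrating \eqref{calib} and letting $n\to\infty$, we get
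\[
\varphi^2(x_0-r,t_2)-\psi_0\ge r\Big(\sigma-\frac{C_0}{1-\theta}\max_kf(\sigma,k)\Big)=:2\gamma r.
\]
Fix $\sigma$ so small that $\gamma>0$. Estimate \eqref{crude} for the second solution gives
\begin{equation}\label{nondeg}
\varphi^2(x_0,t_2+C_\gamma r)\ge\psi_0+\gamma r\quad\text{for all small }r.
\end{equation}

\underline{Step 3. Blow-up.} Along a sequence $r\downarrow0$ the functions $(\varphi^i(x_0+rx,t_i+rt)-\psi_0)/r$ converge locally uniformly on $\mathbb R^2$ to Lipschitz functions $u_i$. By \eqref{order} and \eqref{nondeg},
\begin{equation}\label{blow}
u_i(0,0)=0,\qquad u_1(x,t)\ge u_2(x,\theta t-\mu x),\qquad u_2(0,1)>0.
\end{equation}
Write $K(x_0,\psi_0)=\{c^+,c^-\}$ with $c^+\le c^-$. By Lemmas~\ref{lem:limit} and~\ref{lem:fine}, both $u_i$ satisfy $(V_{[c^+,c^-]})$ everywhere.

If $c^+<c^-$, define $d$ by \eqref{RH}. By Lemma~\ref{lem:zeta}(b), the rescaled concentration tends locally uniformly to $c^-$ on $\{u_i>dx\}$ and to $c^+$ on $\{u_i<dx\}$. On these sets $u_i$ satisfies $(V_{\{c^-\}})$ and $(V_{\{c^+\}})$ respectively.

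\underline{Step 4. The case where $c^+=c^-$ or (F4) holds.} For $\eta>0$ we define $g(\sigma,y)$ and $\tilde u\ge u_1$ as follows.
\begin{itemize}
\item If $c^+=c^-$, take $g=f(\sigma,c^+)$, $d=0$ and $\tilde u=u_1$.
\item If $c^+<c^-$ and $f_c\le0$, take $g=f(\sigma,c^+)$ for $y\le0$, $g=f(\sigma,c^-)$ for $y\ge\eta$, and $\tilde u=u_1+\eta$.
\item If $c^+<c^-$ and $f_c\ge0$, take $g=f(\sigma,c^+)$ for $y\le-\eta$, $g=f(\sigma,c^-)$ for $y\ge0$, and $\tilde u(x,t)=u_1(x-\eta/d,t)$.
\end{itemize}
In the gap we interpolate $g$ linearly in $y$. By Step 3, $u_2$ is a subsolution and $\tilde u$ is a supersolution of $u_t=g(-u_x,u-dx)$.

For $t=-1/(1-\theta)$ and $x\le0$ we have $\theta t-\mu x\ge t+1$, so $\tilde u(x,t)\ge u_2(x,t+1)$ by \eqref{blow}. The comparison principle gives $\tilde u(0,0)\ge u_2(0,1)$. As $\eta\to0$ this contradicts \eqref{blow}.

\underline{Step 5. The remaining case.} Now $c^+<c^-$, so neither concentration has an approximate limit at its blow-up point. By (E4), each $u_i$ is the potential of an admissible shock $(s_i^\pm,c^\pm,v_i)$:
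\[
u_i-dx=(s_i^\pm+d)(v_it-x)\quad\text{for }\pm(x-v_it)>0.
\]
On the line $x=v_1t$, inequality \eqref{blow} gives $\big(v_2(\theta-\mu v_1)-v_1\big)t\le0$ for all real $t$. Hence $v_1=\theta v_2/(1+\mu v_2)<\theta v_2$. On the line $x=0$ it gives $f_1^-\ge\theta f_2^-$ and $f_1^+\le\theta f_2^+$. By \eqref{RH} and (F2), $s_1^->s_2^-$ and $s_1^+<s_2^+$. This contradicts Lemma~\ref{lem:tw}.
\end{proof}

Together with Proposition~\ref{prop:pws} this gives the following.

\begin{corollary}
For regular data, a piecewise smooth solution is unique, even among all entropy solutions. If $a'(1)>0$, this applies to all piecewise $\mathcal C^1$ data, with no restriction on the zeros of $s_0$ and $s_b$.
\end{corollary}

\section{Existence and vanishing viscosity}\label{sec:exist}
Consider \eqref{visc} with $A=1$, and put $J=f-\eps s_x$. We use \emph{smooth data}: smooth functions $\partial Q\to(0,1)^2$ that are constant near the corner and near each end of $\partial Q$. At $x=0$ we prescribe the injected fluxes of water and chemical. The problem for $s$ is then $s_t+J_x=0$ with $J(0,t)=f_b$, and $z=c$ solves
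\begin{equation}\label{z}
(s+a'(z))z_t+Jz_x=\nu\eps z_{xx},\qquad\nu\eps z_x=f_b\,(z-z_b)\ \text{ at }x=0.
\end{equation}
The potential, defined by $d\varphi=J\,dt-s\,dx$, solves $\varphi_t=f(-\varphi_x,c)+\eps\varphi_{xx}$ with boundary values $\varphi_0,\varphi_b$.

A global classical solution exists by standard parabolic theory \cite{Lieb}. Indeed, take a H\"older function $\tilde c$ with values in the range of the data for $c$, and solve the equation for $\varphi$ with $\tilde c$ in place of $c$. Since $|f|\le1$, on bounded time intervals $J=\varphi_t$ has uniform local $L^p$ bounds for all $p<\infty$, independent of $\tilde c$. Solve \eqref{z} with $a'(\tilde c)$ in place of $a'(z)$ and with $s$ truncated to $[0,1]$. By the maximum principle and the Krylov--Safonov estimate, $z$ stays in the same range and has a H\"older bound independent of $\tilde c$. Schauder's theorem gives a fixed point, Schauder estimates give regularity, and the maximum principle gives $0\le s\le1$. The same argument solves \eqref{z} for given $s,J$ and any other smooth data for $z$.

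\begin{theorem}\label{thm:exist}
Assume (F1)--(F4) and (A), and let no $f(\cdot,c)$ be affine on a subinterval of $[0,1]$. Fix measurable data.
\begin{itemize}
\item[(i)] An entropy solution exists.
\item[(ii)] Any sequence of entropy solutions whose data tend to the given data in $L^1_{loc}$ has a subsequence converging in $L^1_{loc}$ to an entropy solution with the given data.
\item[(iii)] The same holds for the viscous solutions $(s^\eps,c^\eps)$ as $\eps\to0$, if their smooth data tend to the given data in $L^1_{loc}$ and
\begin{equation}\label{dry}
\lim_{(y,\eps)\to(x,0)}c_0^\eps(y)=c_0(x)\quad\text{for a.e.\ }x\text{ with }s_0(x)=0.
\end{equation}
\end{itemize}
If the given data are regular, the whole family in (ii) or (iii) converges to the unique entropy solution.
\end{theorem}

Mollification produces data satisfying \eqref{dry} whenever $c_0$ is continuous at almost every point of $\{s_0=0\}$.

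\begin{proof}
Part (i) follows from (iii) for smooth data and from (ii). The last assertion follows from Theorem~\ref{thm:uniq}. Steps 1--3 identify the limit in (iii), Step 4 does so in (ii), and Step 5 proves strong convergence in both cases.

\underline{Step 1. Convergence of the concentration.} Put $B'(c)=ca'(c)$ and $G(s,c)=\int_0^sf(\sigma,c)\,d\sigma$. Viscous solutions satisfy
\begin{align*}
\big(\tfrac12sc^2+B(c)\big)_t+\big(\tfrac12Jc^2-\nu\eps cc_x\big)_x&=-\nu\eps c_x^2,\\
\big(\tfrac12s^2\big)_t+(sJ-G)_x&=-\eps s_x^2-G_cc_x.
\end{align*}
Both fluxes are bounded at $x=0$. In the norm of $L^2(e^{-x}dx\,dt)$ on a bounded time interval we obtain
\[
\eps\|c_x\|^2\le C(1+\eps\|s_x\|),\qquad\eps\|s_x\|^2\le C(1+\|c_x\|).
\]
Hence $\eps s_x^\eps$ and $\eps c_x^\eps$ tend to zero in $L^2_{loc}(\overline Q)$. So does $\eps z^\eps_x$ for any solutions of \eqref{z}, by the first identity. Along a subsequence, $\varphi^\eps$ converges locally uniformly to a function $\varphi$ with $-\varphi_x,\varphi_t\in[0,1]$ and boundary values $\varphi_0,\varphi_b$. Put $s=-\varphi_x$ and $c=\zeta\circ X$.

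The viscous solution satisfies (E2) with $J$ in place of $f$ and with the extra term $-\nu\eps\iint|c^\eps-k|_x\omega_x$. Indeed, its entropy flux at $x=0$ is $f_b^\eps\sign(c^\eps-k)(c_b^\eps-k)\le f_b^\eps|c_b^\eps-k|$. Repeat the proof of Proposition~\ref{prop:split}, with $\zeta$ built from the limit data and with $\omega$ cut off sharply at a time $t_\eps\to t_0$. Since $J\ge-\eps|s_x^\eps|$, the error in \eqref{cancel} and the extra term vanish as $\eps\to0$ for fixed $\delta$. Letting then $\delta\to0$, we obtain
\begin{equation}\label{L1}
c^\eps(\cdot,t_\eps)\to\zeta(X(\cdot,t_0))\quad\text{in }L^1_{loc}.
\end{equation}
The same holds, with the corresponding $\zeta$, for solutions $z^\eps$ of \eqref{z} whose data converge in $L^1_{loc}$.

\underline{Step 2. No thin layers.} We use Sturm's principle (cf.\ \cite{Mat}). If the difference of two solutions of \eqref{z} takes alternating signs at points $x_1<\dots<x_n$ at some time, then the difference of their data takes these signs in the same order along $\partial Q$. Indeed, by the maximum principle each point is joined, through earlier times and within the set of its own sign, to a point of $\partial Q$ where the difference of the data has that sign. Paths of opposite signs cannot cross. Note that constants solve \eqref{z}.

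Let $(x_\eps,t_\eps)\to(x_0,t_0)\in Q$ and $X_0=X(x_0,t_0)$. We claim that for a.e.\ $x_0$ and all $t_0$,
\begin{equation}\label{unif}
\min K(X_0)\le\liminf c^\eps(x_\eps,t_\eps)\le\limsup c^\eps(x_\eps,t_\eps)\le\max K(X_0).
\end{equation}
We prove the upper bound. The lower one is symmetric.

First let $X_0\in D$, and suppose that $c^\eps(x_\eps,t_\eps)\to k_1>k>\max K(X_0)$ along a subsequence. Choose $P\in\Gamma$ with $\kappa(X_0-P)=k$, adjusting $k$ so that $P$ is not the origin. Let $z^\eps$ have nondecreasing smooth data tending to the step from $0$ to $1$ at a preimage of $P$. Take them so steep that the data of $c^\eps-z^\eps$ change sign only once, from plus to minus.

Then $z^\eps(\cdot,t_\eps)$ is monotone. By \eqref{L1} and \eqref{dPhi}, near $x_0$ it tends to the continuous function $\kappa(X(\cdot,t_0)-P)$, and so it converges uniformly there. Thus $c^\eps>z^\eps$ at $(x_\eps,t_\eps)$, and by Sturm's principle $c^\eps\ge z^\eps$ to the left of this point. In the limit $\zeta(X(x,t_0))\ge\kappa(X(x,t_0)-P)$ for a.e.\ $x<x_0$ near $x_0$. This contradicts Lemma~\ref{lem:zeta}(b).

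Now let $X_0\in\Gamma$. As a viscous limit, $\varphi$ satisfies $(V_{[0,1]})$, so \eqref{crude} holds for it. Since $t_0>0$, this excludes $\varphi_0'(x_0)<0$. We may therefore assume \eqref{dry} at $x_0$. For $c_0(x_0)<k<1$ choose convergent smooth data for $z^\eps$ that dominate the data of $c^\eps$, equal $k$ on a fixed neighbourhood of $(x_0,0)$, do not increase before it and do not decrease after it. By Sturm's principle,
\[
c^\eps(x_\eps,t_\eps)\le z^\eps(x_\eps,t_\eps)\le\max\big(z^\eps(x',t_\eps),z^\eps(x'',t_\eps)\big)\quad\text{for }x'<x_\eps<x''.
\]
By \eqref{L1} and Lemma~\ref{lem:zeta}(e), the upper limit of the left-hand side is at most $k$. This proves \eqref{unif}.

\underline{Step 3. The viscous limit.} By \eqref{unif}, Lemma~\ref{lem:fine} and the usual stability of viscosity inequalities \cite{CL}, $\varphi$ satisfies (E3). Almost everywhere $\varphi$ is differentiable and $I(x,t)=\{c(x,t)\}$. So $\varphi_t=f(s,c)$, which gives (E1). Inequality (E2) passes to the limit, because $c^\eps$ converges strongly while $s^\eps$ and $J^\eps$ converge weakly to $s$ and $\varphi_t$.

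\underline{Step 4. Limits of entropy solutions.} Mark the objects in (ii) by an index $n$. Pass to a subsequence along which $\varphi^n\to\varphi$ locally uniformly. By the weak maximal inequality we may also assume that, for a.e.\ $x$, the means of $|c_0^n-c_0|$ over all intervals of length at most one containing $x$ tend to zero uniformly. The proofs of the first assertion of Lemma~\ref{lem:zeta}(b) and of Lemma~\ref{lem:zeta}(e) then apply with data depending on $n$. They show that for a.e.\ $x$ and any $t_n\to t$, all limit points of $K^n(X^n(x,t_n))$ belong to $K(X(x,t))$. In particular $c^n\to c=\zeta\circ X$ a.e.

Take $(x_0,t_0)$, $I$ and $e_r$ as in Lemma~\ref{lem:fine}. Define $e_r^n$ in the same way from $K^n\circ X^n$, with the same $I$. Then $\limsup_ne_r^n\le e_r$ a.e. A diagonal sequence and Lemma~\ref{lem:limit} show that every blow-up limit $u$ of $\varphi$ at $(x_0,t_0)$ satisfies $(V_I)$. Since $D^\pm\varphi(x_0,t_0)\subset D^\pm u(0,0)$, we obtain (E3). Conditions (E1) and (E2) follow as in Step 3.

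\underline{Step 5. Strong convergence of the saturation.} On the set $\{X\in\Gamma\}$ we have $\varphi_t=0$, and so $s=0$, almost everywhere. There weak convergence of nonnegative functions is strong.

Rescale around a typical point with $X\in D$ and $K(X)=\{c_*\}$, and take a diagonal sequence. Put $F=f(\cdot,c_*)$. We obtain functions $u_n$ converging locally uniformly to an affine function $qt-\bar sx$ and satisfying
\[
|\partial_tu_n-F(\sigma_n)-\eps_n\partial_x^2u_n|\le\delta_n,\qquad\sigma_n=-\partial_xu_n,
\]
in the viscosity sense on expanding domains, with $0\le\eps_n,\delta_n\to0$. The functions $\sigma_n$ generate a constant Young measure $\pi$, equal to the Young measure of the saturations at the chosen point. We must show that $\pi$ is a point mass.

Suppose the convex hull $[\alpha,\beta]$ of its support is nondegenerate. Then $F$ differs from its chord over $[\alpha,\beta]$. Assume first that it lies below the chord somewhere. For slopes $\lambda$ close to that of the chord, $F(\sigma)-\lambda\sigma$ attains its minimum inside $(\alpha,\beta)$. The minimum point $p$ is unique for all but countably many $\lambda$, and $F'(p)=\lambda$. So we can choose $p\in(\alpha,\beta)$, $p\ne\bar s$, such that
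\[
h(\sigma)=F(\sigma)-F(p)-F'(p)(\sigma-p)>0\quad\text{on }[\alpha,\beta]\setminus\{p\}.
\]

Let $p>\bar s$, and put
\[
\tilde u_n(x,t)=\max_{0\le y\le1}\big(u_n(x-y,t)-py\big),\qquad\tilde\sigma_n=-\partial_x\tilde u_n.
\]
The maximizing $y$ and the difference $\tilde u_n-u_n$ tend to zero locally uniformly. Almost everywhere, $\tilde\sigma_n=p$ on $E_n=\{\tilde u_n>u_n\}\supset\{\sigma_n>p\}$, and $\tilde\sigma_n=\sigma_n$ off $E_n$. As a maximum of subsolutions, semiconvex in $x$ when $\eps_n>0$, the function $\tilde u_n$ satisfies $\partial_t\tilde u_n\le F(\tilde\sigma_n)+\eps_n\partial_x^2\tilde u_n+\delta_n$ in distributions. Subtracting the opposite inequality for $u_n$ and testing with $\omega\ge0$, we get
\[
\limsup\iint_{E_n}h(\sigma_n)\,\omega\le0.
\]
But the lower limit is at least $\int_{(p,\beta]}h\,d\pi\iint\omega>0$, a contradiction. If $p<\bar s$, take $-1\le y\le0$ instead. If $F$ lies above its chord, use minima, with the opposite range of $y$.
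\end{proof}

\section{An example of non-uniqueness}\label{sec:example}
Take
\begin{equation}\label{ex}
f(s,c)=s^p\big(1+p(1-s)\big),\quad p=3+15c,\qquad a(c)=\frac{2c}{1+c}.
\end{equation}
Here $f_s=p(p+1)s^{p-1}(1-s)$, the only inflection point is $s=1-1/p$, and $f_c<0$ for $0<s<1$ because $\log s<s-1$. So $f$ and $a$ satisfy all assumptions of \cite{MR}.

The data will consist of almost immobile droplets accumulating at $x=0$. Water arriving from the left washes the chemical out of a droplet and sets it in motion, and such an avalanche can start from the origin by itself.

\begin{theorem}\label{thm:example}
For the functions \eqref{ex} there are data for which \eqref{sys}, \eqref{data} has two different entropy solutions. Every point of $\partial Q$ except the origin satisfies (R2) or (R3).
\end{theorem}
\begin{proof}
Let $s_b=c_b=0$. Consider the cells $[\frac1{j+1},\frac1j]$ with $j\ge j_0$, where $j_0$ is large. Put $c_0=1$ on the first tenth of each cell and $s_0=j^{-1/8}$ on its first twentieth. Elsewhere both functions vanish. Then $\varphi_0(x)\sim-bx^{9/8}$ as $x\to0$, with $b=2/45$.

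\underline{The first solution.} Keep $c=c_0$ and solve $s_t+f(s,1)_x=0$ in each cell. The solution consists of a rarefaction wave and an admissible shock, with speeds in $[0,342j^{-17/8}]$. Since $j^{-17/8}=o(j^{-2})$, its support stays in the first tenth of the cell for $t\le1$. The jumps of $c_0$ carry no flux and lie on countably many vertical lines. So (E1)--(E3) hold for $t<1$, as in Proposition~\ref{prop:pws}.

Continue this solution for $t>1$ by Theorem~\ref{thm:exist}(i). Condition (E3) also holds at $t=1$, because for a.e.\ $x$ the potential is $\mathcal C^1$ in a lower half-neighbourhood of $(x,1)$ and $c_0(x)\in I(x,1)$. No water crosses the ends of the cells before $t=1$. Thus, with $x_n=2^{-n}$,
\begin{equation}\label{slow}
\varphi(x_n,1)=\varphi_0(x_n)\quad\text{for large }n.
\end{equation}

\underline{The second solution.} Put $Y_n=(x_n,-\frac b4x_n^{9/8})$. For large $n$ the segment $[Y_{n+1},Y_n]$ lies in $D$, at a distance of order $x_n^{9/8}$ from $\Gamma$. We claim that $\zeta\le1/3$ near it.

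Otherwise take a point $X$ near the segment with $\zeta(X)>1/3$, and consider the arc from its foot to the point where $\kappa=1/4$. This arc lies on the graph of $\varphi_0$. Its projection has length $l$ of order at least $x_n^{9/8}$, while the cells it meets have length $O(x_n^2)$. By \eqref{dPhi}, the increment of $\Phi_X$ over the arc is at least
\[
\int\big(a(\tfrac14)-a(c_0)-s_0\big)\,dx\ge\big(\tfrac25-\tfrac15\big)l-O(x_n^2)>0.
\]
This is impossible, since the foot is a maximum point. The claim follows.

For $k\le1/3$ we have $f(\sigma,k)\ge\sigma^8$. Write $Y_n-Y_{n+1}=(\alpha,-\beta)$. Lemma~\ref{lem:segment} applies with $\tau=\alpha(\alpha/\beta)^7=O(x_n^{1/8})$, and gives
\begin{equation}\label{fast}
T(Y_n)\le T(Y_{n+1})+C2^{-n/8}.
\end{equation}

Now replace $s_b$ by $1$ on $(0,\delta)$ and take an entropy solution with these data. The function $\zeta$ is unchanged on $\{\psi<0\}$, so \eqref{fast} holds uniformly in $\delta$. The new potential is nonnegative at $(x,\delta)$ for $x\le\delta$, so $T(Y_i)\le\delta$ for large $i$. Summing \eqref{fast}, we get $T(Y_n)\le\delta+C'2^{-n/8}$.

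By Theorem~\ref{thm:exist}(ii), along a sequence $\delta\to0$ these solutions converge to an entropy solution with the original data. For large $n$ its potential satisfies $\varphi(x_n,1)\ge-\frac b4x_n^{9/8}>\varphi_0(x_n)$. By \eqref{slow} it differs from the first solution.
\end{proof}

\section{Discussions}\label{sec:disc}
Uniqueness for \eqref{sys} does not need piecewise smoothness, a bound on $c_x$, or a description of the zero flow area. It can fail only through the initial point of a backward curve, and Theorem~\ref{thm:example} shows that this does happen. The following questions are not settled here.
\begin{itemize}
\item Without (F4) we prove uniqueness only, and neither existence nor convergence of \eqref{visc}.
\item We do not know whether \eqref{dry} can be omitted from Theorem~\ref{thm:exist}(iii).
\item Conditions (R1)--(R4) are sufficient, and we do not claim that they are necessary. For piecewise $\mathcal C^1$ data they leave one case open: $a'(1)=0$, the functions $f(\cdot,c)$ are not comparable near $c=1$, and the concentration tends to $1$ just after a point where (R1) and (R2) fail.
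\item We do not know whether the second solution in Theorem~\ref{thm:example} is piecewise smooth.
\end{itemize}

\end{document}
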